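# Identification and Estimation of Menu Cost Models with an Unknown Shock Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** In menu cost models, the real effect of a monetary shock depends on the distribution of firm-level shocks, which are not observed. Existing identification results and sufficient statistics take these shocks to be Gaussian. This paper shows that the joint distribution of the duration and size of price changes identifies the shock distribution, the adjustment hazard and all impulse responses, with no parametric restriction. Identification of the shocks uses two tail conditions, both automatic when the inaction region is bounded. The two marginal distributions are not enough: they can be the same in a Calvo economy and in one where money is neutral. A minimum distance estimator is proposed. With a bounded inaction region and a hazard bounded away from zero, it recovers a smooth shock density at the rate available when shocks are observed, and the estimated impulse responses are $\sqrt n$-consistent and asymptotically normal. A variant converges at a polynomial rate under fixed menu costs.

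JEL Classification: C14, C41, E31, E52.

Keywords: Menu Costs, Monetary Non-Neutrality, Nonparametric Identification, Wald's Identity.

## 1 Introduction

Menu cost models are used to infer the real effects of money from micro data on prices. The answer depends on an object that the data do not show, namely the distribution of the shocks to firms' desired prices. With Gaussian shocks, Golosov and Lucas (2007) find money to be nearly neutral. With infrequent large shocks, Gertler and Leahy (2008) and Midrigan (2011) obtain effects close to those of Calvo (1983). The difficulty is one of selection. A shock is seen only after it has been added to other shocks, and only when the firm chooses to adjust. Whether steady-state price data can separate an unknown shock distribution from an unknown adjustment rule has remained open.

This paper shows that they can. The setting is the generalized hazard model of Caballero and Engel (1993, 2007):
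$$\tilde x_t=x_{t-1}+e_t,\qquad e_t\overset{iid}{\sim}\mu,\tag{1}$$
$$x_t=0\ \text{ with probability }\Lambda(\tilde x_t),\qquad x_t=\tilde x_t\ \text{ otherwise}.\tag{2}$$
Here $x_t$ is the latent price gap, measured from its reset value. The distribution $\mu$ and the hazard $\Lambda$ are both unknown. Drift, skewness and asymmetric rules are allowed.

The data are $n$ independent price spells $(\tau_i,X_i)$. The duration $\tau$ is the time between two adjustments, and $X=e_1+\dots+e_\tau$ is minus the price change. A monetary shock of size $\delta$ hits the steady state at date $0$ and replaces $e_0$ by $e_0-\delta$ for all firms, with $\Lambda$ unchanged. Up to a constant, the response of output and its cumulative value are
$$Y_t(\delta)=\mathbb E(x_{-1})-\mathbb E(x_t),\qquad M(\delta)=\sum_{t\ge0}Y_t(\delta).$$
The slope $M'(0)$ is the usual measure of monetary non-neutrality.

The analysis rests on two equations in which the hazard does not appear. The first is the fundamental identity of Wald (1944). If $\varphi$ is the characteristic function (CF) of the shocks, then
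$$\mathbb E\big[e^{iuX}\varphi(u)^{-\tau}\big]=1\tag{3}$$
for small $u$, whatever the adjustment rule. Read as an equation in the unknown $\varphi(u)$, it determines the CF near the origin. Analytic continuation then gives identification.

Analytic continuation is unstable, so accurate estimation needs a second equation. Two price changes of the same size are selected by the same value of the hazard. The hazard therefore cancels from the odds $\beta(x)$ that a spell ending at $X=x$ lasted one period rather than two. If $f$ is the shock density and $q_1$ is the sub-density of $X$ on $\{\tau=1\}$, this gives
$$f=\beta\cdot\big[(f-q_1)*f\big].\tag{4}$$
Equation (4) controls the high frequencies of $f$, and equation (3) supplies uniqueness. Together they form a well-posed system.

> **Algorithm: Estimating Impulse Responses from Price Spells**
>
> 1. For each small $u$, solve the sample version of (3).
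> 2. Estimate $\beta$ and $q_1$ from spells of length one and two.
> 3. Find the density that best fits both the CF from step 1 and equation (4).
> 4. Recover the hazard from $\Lambda=q_1/f$ and compute $Y_t(\delta)$, $M(\delta)$ and $M'(0)$.

To see why sizes and durations must be used jointly, compare two economies. In the first, shocks arrive every period and firms adjust at random dates. In the second, shocks arrive at random dates and firms adjust at once. Money has large effects in the first and none in the second. Yet both have geometric durations, and both can have the same Laplace distribution of price changes. They differ in that old prices change by more than young prices only in the first. Section 4 extends this example to all intermediate cases.

The results maintain the random walk structure in (1). No claim of efficiency is made, and the rate under fixed menu costs is not shown to be optimal. For other hazards that are not bounded away from zero, only identification and consistency are established.

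### Related Literature

Alvarez, Le Bihan and Lippi (2016) show that $M'(0)$ is proportional to the kurtosis of price changes divided by their frequency. Alvarez, Lippi and Oskolkov (2022) extend this formula to generalized hazards and recover the hazard from the distribution of price changes. Baley and Blanco (2021) allow for drift and asymmetry. They use optional stopping to express latent moments through joint moments of sizes and durations, and are the closest antecedent to the use of (3). These results are all derived for Brownian shocks. Here the whole shock distribution is a parameter.

Work with other shocks has been parametric. Karadi and Reiff (2019) use a normal mixture, show that its shape matters for non-neutrality, and bring in evidence from large tax changes. Auclert, Rigato, Rognlie and Straub (2024) compute Phillips curves for specified families of shocks. Luo and Villar (2020) estimate the hazard by comparing periods of high and low inflation. The results below need no aggregate variation and no data on costs.

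In probability theory, Chaumont and Doney (2020) conjectured, and Kwaśnicki (2020) proved, that a random walk which can move upward is determined by the time and position of its first passage above zero. That theorem needs no moment condition but concerns one known stopping rule. Theorem 1 needs tail conditions but allows an arbitrary unknown rule. Abbring (2012) identifies Lévy processes with one-sided jumps from hitting times and covariates.

The estimator uses a continuum of moments, as in Carrasco and Florens (2000). Fitting an unknown shock density through a distance between CFs appears in Forneron (2023). The treatment of the spline inputs follows Newey (1997).

### Notation

Within a spell, $S_k=e_1+\dots+e_k$. Define the measures
$$q_k(dx)=\mathbb P(\tau=k,\,X\in dx),\qquad p_k(dx)=\mathbb P(\tau\ge k,\,S_k\in dx),\qquad s=\mu-q_1.$$
The same symbols denote their densities. In the model (1)–(2), $q_k=\Lambda p_k$, $p_1=\mu$ and $p_2=s*\mu$. Hence $\beta=q_1/q_2=f/(s*f)$ wherever $q_2>0$, which is (4). Write $a=1-\Lambda$.

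Sample and population averages are $\mathbb P_n$ and $\mathbb P$. The $L^p$ norm is $\|\cdot\|_p$. The spaces $H^j$ are $L^2$ Sobolev spaces. Elements of $H^1_0$ vanish at the endpoints and are extended by zero. Complex $L^2$ spaces are treated as real Hilbert spaces. The constant $C$ may change between lines and does not depend on $n$. Outer probability is used where needed.

### Structure of the Paper

Section 2 constructs the estimator. Section 3 states the results on identification and large-sample behavior. Section 4 works out an example, and Section 5 concludes. Appendix A states auxiliary lemmas, Appendix B proves the main results, and Appendix C proves the lemmas.

## 2 A Spell-Based Estimator

Suppose that the shocks have a density $f$ and that firms always adjust outside $[-A/2,A/2]$, as in models with bounded menu costs. Fix a largest monetary shock $\bar\delta>0$ and a small $\varepsilon>0$. Set
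$$J=[-A,A],\qquad I=[-2A-\bar\delta,\,2A+\bar\delta],\qquad U=[-\varepsilon,\varepsilon].$$
Define $F:L^2(J)\to L^2(U)$ by $Fv(u)=\int e^{iux}v(x)\,dx$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to one on $[-A/2,A/2]$ and zero outside $J$. Put
$$v_0=\chi f,\qquad b=(1-\chi)q_1,\qquad c=\chi q_1,\qquad w=Fv_0.$$
Since $q_1=f$ wherever $\chi<1$, we have $f=v_0+b$ and $s=v_0-c$. The task is to estimate $v_0$.

**Inputs from Wald's identity:** For $u\in U$, let $\hat z(u)$ be the solution of the polynomial equation $\mathbb P_n[z^\tau e^{iuX}]=1$ that is closest to one. Then $1/\hat z(u)$ estimates $\varphi(u)$, and $w$ is estimated by
$$\hat w(u)=1/\hat z(u)-\mathbb P_n\big[(1-\chi(X))e^{iuX}1_{\tau=1}\big].$$

**Inputs from short spells:** Let $\theta(x)=\mathbb P(\tau=1\mid\tau\le2,X=x)$, so that $\beta=\theta/(1-\theta)$. Use splines of order $r$ with simple knots and $m$ equal subintervals.

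- $\hat\theta$ is the least squares regression of $1_{\tau=1}$ on splines in $X$, among spells with $\tau\le2$ and $X\in J$.
- $\hat b=\sum_jB_j\,\mathbb P_n[B_j(X)(1-\chi(X))1_{\tau=1}]$, where $(B_j)$ is an orthonormal spline basis on $I$.
- $\hat c$ is the histogram on $J$ with $\lceil n^{1/3}\rceil$ equal bins, giving spell $i$ the mass $\chi(X_i)1_{\tau_i=1}/n$.

Collect the inputs in $\eta=(\theta,b,c,w)$ and their estimates in $\hat\eta$.

**Objective function:** Equation (4) implies $v_0=T(v_0,\eta)$, where
$$T(v,\eta)=\chi\,\frac{\theta}{1-\theta}\,\big[(v-c)*(v+b)\big].$$
On $\mathcal V=\{v\in H_0^1(J):\|v\|_{H^1}\le R\}$, define
$$Q_n(v)=\|Fv-\hat w\|_2^2+\varpi\,\|v-T(v,\hat\eta)\|_{H^1}^2.\tag{5}$$
The main estimator has $\varpi=1$. The choice $\varpi=0$ drops the second term and does not need $\hat\theta$. Let $\hat v\in\mathcal V$ satisfy $Q_n(\hat v)\le\inf_{\mathcal V}Q_n+o_p(1/n)$. Piecewise linear functions are dense in $\mathcal V$, so minimizing over a fine enough grid achieves this. Finally, set
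$$\hat f=\hat v+\hat b\ \text{ on }I,\qquad \hat a=1-\hat\Lambda=(\hat v-\hat c)/\hat f\ \text{ on }J.$$

**Impulse responses:** For $g\in C(J)$ and $|\delta|\le\bar\delta$, let
$$K_\delta g(x)=\int_Jf(y-x+\delta)a(y)g(y)\,dy,\qquad \dot Kg(x)=\int_Jf'(y-x)a(y)g(y)\,dy.$$
The transition operator of the gap and its stationary distribution are
$$P_\delta g=K_\delta g+g(0)(1-K_\delta1),\qquad \pi(g)=\frac{[(\mathrm{Id}-K_0)^{-1}g](0)}{[(\mathrm{Id}-K_0)^{-1}1](0)}.$$
With $\iota(x)=x$ and $V=(\mathrm{Id}-K_0)^{-1}(\iota-\pi(\iota))$, Lemma A5 gives
$$Y_t(\delta)=\pi\big((P_0-P_\delta)P_0^t\iota\big),\qquad M(\delta)=\pi\big((K_0-K_\delta)V\big),\qquad M'(0)=-\pi(\dot KV).\tag{6}$$
The estimates $\hat Y_t(\delta)$, $\hat M(\delta)$ and $\hat M'(0)$ replace $(f,a)$ by $(\hat f,\hat a)$.

## 3 Identification and Asymptotic Properties

### 3.1 Identification

The shocks are identified in a much larger class than (1)–(2). Let them take values in $\mathbb R^d$, which covers multiproduct firms. Let $\tau\ge1$ be any stopping time of a filtration to which $S$ is adapted and whose past is independent of future shocks. The rule may thus depend on age, on the path of the gap and on private information. Set $X=S_\tau$.

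**Assumption 1 (Tails).** *i) $\mathbb E(e^{\kappa\tau})<\infty$ for some $\kappa>0$. ii) $\mathbb E[\exp(\xi\cdot e_1)1_{\tau>1}]<\infty$ for all $\xi$ in some non-empty open subset of $\mathbb R^d$.*

Condition i) holds if the shocks are not identically zero and $\Lambda\ge\lambda>0$ outside a bounded set. Indeed, there is an $\ell$ such that, with positive probability, $\ell$ shocks move the gap by more than the diameter of that set. The gap is then outside the set either before or after those shocks. So every block of $\ell+1$ periods ends the spell with probability bounded away from zero.

Condition ii) restricts only the shocks that do not trigger an adjustment. For $d=1$ it concerns a single tail. When the inaction region is bounded, both conditions hold for every non-zero shock distribution, even one with no mean.

**Theorem 1 (Identification).** *Suppose that $(\mu,\tau)$ satisfies Assumption 1. If any shock distribution $\tilde\mu$ and any stopping rule generate the same distribution of $(\tau,X)$, then $\tilde\mu=\mu$.*

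*The same conclusion holds for Lévy processes $(S_t)_{t\ge0}$ and stopping times $\tau>0$, with $\mu$ the law of $S_1$, if the expectation in condition ii) is replaced by $\mathbb E\exp(\xi\cdot S_1)$.*

Nothing is assumed about the competing model. In particular, the Brownian hypothesis behind the kurtosis formula is itself determined by the distribution of spells.

**Corollary 1 (Hazard and Impulse Responses).** *In the model (1)–(2), suppose that Assumption 1 holds and that $\mu$ has support $\mathbb R$. Restrict hazards to satisfy $\Lambda(x)=\lim_{t\downarrow1}\Lambda(tx)$ for $x\ne0$. Then the distribution of $(\tau,X)$ determines $\mu$, the hazard on $\mathbb R\setminus\{0\}$, and the distribution of $x_t$ after a shock of any size. It therefore determines $Y_t(\delta)$, $M(\delta)$ and $M'(0)$ whenever they exist.*

The restriction on hazards allows jumps and fixes the value taken at a jump. The next result shows that the exponential moment in condition ii) cannot be weakened to a stretched exponential one.

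**Proposition 1 (Role of the Tail Condition).** *For every $\gamma\in(0,1)$ there are distributions $\mu\ne\tilde\mu$, both with $\mathbb E\exp(|e|^\gamma)<\infty$, and a common smooth hazard, which generate the same distribution of $(\tau,X)$ with $\tau$ geometric.*

Finitely many permanent firm types can also be accommodated. A mixture of $N$ distinct distributions is determined, among finite mixtures, by the law of $2N-1$ conditionally independent draws (Vandermeulen and Scott, 2019). With $2N-1$ spells per firm, Theorem 1 then applies to each type.

### 3.2 Consistency

The rest of this section concerns the model (1)–(2).

**Assumption 2 (Model and Tuning).** *i) $\Lambda$ has bounded variation, equals one outside $[-A/2,A/2]$, and $\mathbb P(\tau>1)>0$. ii) $f$ is positive and $r\ge2$ times continuously differentiable. iii) $\|v_0\|_{H^1}<R$. iv) With $\lambda_*=\inf_{x\in J}\mathbb E\Lambda(x+e)$, the constant $\varepsilon$ satisfies $\varepsilon A\le3$ and $\sup_{u\in U}|1-\mathbb Ee^{iuX}|\le\lambda_*^2/9$.*

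Every U-shaped hazard has bounded variation, and continuity is not required. No moments of $f$ are assumed. Conditions i) and ii) imply $\lambda_*>0$, so iv) holds for all small $\varepsilon$.

**Theorem 2 (Consistency).** *Suppose that Assumption 2 holds, $\varpi=0$, $m\to\infty$ and $m^3/n\to0$. Then $\sup_I|\hat f-f|=o_p(1)$ and $\|\hat\Lambda-\Lambda\|_{L^1(J)}=o_p(1)$. The estimates $\hat Y_t(\delta)$ and $\hat M(\delta)$ are consistent.*

### 3.3 Rate of Convergence

**Assumption 3 (Small Price Changes).** *$\inf_x\Lambda(x)>0$.*

This holds when firms sometimes adjust for free, as in the common version of the CalvoPlus model of Nakamura and Steinsson (2010). It agrees with the estimates of Luo and Villar (2020), in which the hazard is positive at a zero gap. Its role is to make $\theta$ estimable on all of $J$.

Write $\Psi(v,\eta)=(v-T(v,\eta),\,Fv-w)\in H^1_0(J)\times L^2(U)$.

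**Lemma 1 (Stability).** *Under Assumptions 2 and 3, $\|v-v_0\|_{H^1}\le C\|\Psi(v,\eta)\|$ for all $v\in\mathcal V$.*

The bound is global on $\mathcal V$ and loses no derivatives. No such bound holds for the second component of $\Psi$ alone, because $F$ is compact.

**Theorem 3 (Rate of Convergence).** *Suppose that Assumptions 2 and 3 hold, $\varpi=1$ and $m\asymp n^{1/(2r+1)}$. Then*
$$\|\hat f-f\|_{L^2(I)}=O_p\big(n^{-r/(2r+1)}\big),\qquad\|\hat\Lambda-\Lambda\|_{L^1(J)}=O_p(n^{-1/3}).$$

The first rate is the standard one for estimating $f$ from $n$ directly observed shocks.

Assumption 3 fails under a fixed menu cost, where $a=1_B$ for an unknown band $B=(x_-,x_+)$ containing zero. In that case the jumps of the hazard take over the role of (4). Outside the band, $q_1=f$ and $q_2=(1_Bf)*f$, and the derivative of $q_2$ contains shifted copies of $f$ from inside the band.

Let $\hat B$ be the interval between the largest negative and the smallest positive $X_i$. Let $\mathsf k$ be a smooth kernel supported on $[0,1]$, with integral one and vanishing moments of orders $1,\dots,r-1$. With $h=n^{-1/(2r+3)}$ and $m\asymp1/h$, define
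$$\hat q_j(x)=h^{-1}\,\mathbb P_n\big[\mathsf k\big(\mathrm{sign}(x)(X-x)/h\big)1_{\tau=j}\big],$$
$$N_n(v)=\|Fv-\hat w\|_2+\|v-\chi\hat q_1\|_{L^2(J\setminus\hat B)}+\|(1_{\hat B}v)*(v+\hat b)-\hat q_2\|_{H^1(J\setminus\hat B)}.$$
Now let $\hat v$ minimize $N_n$, up to $O_p(n^{-1/2})$, over $\mathcal V_2=\{v\in H^1_0(J):\|v\|_{H^2(J)}\le R\}$. Set $\hat f=\hat v+\hat b$ and $\hat a=1_{\hat B}$.

**Theorem 4 (Fixed Menu Costs).** *Suppose that Assumption 2 holds with $a=1_B$ and $v_0\in\mathcal V_2$. Let $\epsilon_n=n^{-r/(2r+3)}$. Then $\|\hat f-f\|_{L^2(I)}$ and the errors of $\hat Y_t(\delta)$ and $\hat M(\delta)$ are $O_p(\epsilon_n)$. The error of $\hat M'(0)$ is $O_p(\epsilon_n^{1/2})$.*

### 3.4 Asymptotic Normality

Return to the estimator (5) with $\varpi=1$. Let $p=2$ if $\Lambda$ is Lipschitz and $p=1$ otherwise.

**Definition 1 (Regular Functional).** *A real functional $\psi$ is regular if it is twice continuously differentiable near $(v_0,b,c)$ in $H^1_0(J)\times H^1(I)\times L^p(J)$, and its derivative at that point is*
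$$(\dot v,\dot b,\dot c)\mapsto\int\gamma_v\dot v+\int\gamma_b\dot b+\int\gamma_c\dot c$$
*with $\gamma_v\in L^2(J)$, $\gamma_b\in L^2(I)$ and $\gamma_c$ Lipschitz on $J$.*

**Theorem 5 (Asymptotic Normality).** *Suppose that Assumptions 2 and 3 hold with $r\ge4$, and that $m^6/n\to0$ and $m^{2r}/n\to\infty$. For every regular $\psi$,*
$$\sqrt n\,\big(\psi(\hat v,\hat b,\hat c)-\psi(v_0,b,c)\big)\overset d\to\mathcal N(0,\sigma_\psi^2),$$
*where $\sigma_\psi^2<\infty$ is the variance of (B.3). This applies to $Y_t(\delta)$ and $M(\delta)$ for all $t\ge0$ and $|\delta|\le\bar\delta$. It also applies to $M'(0)$ if $\Lambda$ is Lipschitz.*

When $\sigma_\psi>0$, confidence intervals do not require computing it. Split the spells into a fixed number $N\ge2$ of equal groups and estimate $\psi$ in each. The estimates are independent and asymptotically normal with a common variance, so their $t$-statistic has a Student $t_{N-1}$ limit, as in Ibragimov and Müller (2010).

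## 4 Application to Sufficient Statistics

With Brownian shocks and a symmetric hazard, the frequency and the kurtosis of price changes determine $M'(0)$. The following family shows how far this can fail with other shocks.

Let the shock be zero with probability $1-\alpha$ and Laplace with scale $\sigma$ otherwise. A firm with a non-zero gap adjusts with probability $\lambda$. A firm with a zero gap leaves its price unchanged. Fix $D>1$, take any $\lambda\in[1/D,1]$, and set
$$1/\alpha=D+1-1/\lambda,\qquad\sigma^2=\lambda/(\alpha+\lambda-\alpha\lambda).$$

**Proposition 2 (The Marginals Are Not Sufficient).** *In each of these economies $\mathbb E\tau=D$ and $X$ is standard Laplace. The cumulative response is $M(\delta)=\mathcal M\delta$, where $\mathcal M=1/\lambda-1$ ranges over all of $[0,D-1]$. The economies with responses $\mathcal M$ and $D-1-\mathcal M$ also have the same distribution of $\tau$. Moreover,*
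$$\mathcal M(1+\mathcal M)=D\,\mathrm{Cov}(\tau,X^2)/\mathbb E(X^2).$$

**Table 1: Four Economies with the Same Distribution of Price Changes (exact values)**

| $\lambda$ | $\alpha$ | $\mathbb E\tau$ | Kurtosis of $X$ | $\mathrm{Var}(\tau)$ | $\mathrm{Cov}(\tau,X^2)/\mathbb EX^2$ | $M(\delta)/\delta$ |
|---|---|---|---|---|---|---|
| 1/10 | 1 | 10 | 6 | 90 | 9 | 9 |
| 1/7 | 1/4 | 10 | 6 | 54 | 4.2 | 6 |
| 1/4 | 1/7 | 10 | 6 | 54 | 1.2 | 3 |
| 1 | 1/10 | 10 | 6 | 90 | 0 | 0 |

The first row is the Calvo model and the last has flexible prices. Any statistic built from the frequency and the sizes of price changes gives all four the same real effects. Adding the whole distribution of durations still cannot separate the first row from the last. The dependence between size and duration separates all of them, as Corollary 1 requires.

## 5 Conclusion

The shape of firm-level shocks has been treated as a modelling choice in the literature on monetary non-neutrality. Within the random walk model, it is determined by ordinary price spells. With a bounded inaction region, smooth shocks and a hazard bounded away from zero, leaving it unrestricted does not slow the convergence of estimated impulse responses. The same arguments apply to lumpy investment and other problems with a single reset point. Mean-reverting shocks, efficient estimation and optimal rates under fixed menu costs remain open.

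## References

Abbring, J. H. (2012): "Mixed Hitting-Time Models," *Econometrica*, 80.

Alvarez, F., H. Le Bihan and F. Lippi (2016): "The Real Effects of Monetary Shocks in Sticky Price Models: A Sufficient Statistic Approach," *American Economic Review*, 106.

Alvarez, F., F. Lippi and A. Oskolkov (2022): "The Macroeconomics of Sticky Prices with Generalized Hazard Functions," *Quarterly Journal of Economics*, 137.

Auclert, A., R. Rigato, M. Rognlie and L. Straub (2024): "New Pricing Models, Same Old Phillips Curves?" *Quarterly Journal of Economics*, 139.

Baley, I. and A. Blanco (2021): "Aggregate Dynamics in Lumpy Economies," *Econometrica*, 89.

Caballero, R. and E. Engel (1993): "Microeconomic Rigidities and Aggregate Price Dynamics," *European Economic Review*, 37.

Caballero, R. and E. Engel (2007): "Price Stickiness in Ss Models: New Interpretations of Old Results," *Journal of Monetary Economics*, 54.

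Calvo, G. (1983): "Staggered Prices in a Utility-Maximizing Framework," *Journal of Monetary Economics*, 12.

Carrasco, M. and J.-P. Florens (2000): "Generalization of GMM to a Continuum of Moment Conditions," *Econometric Theory*, 16.

Chaumont, L. and R. Doney (2020): "On Distributions Determined by Their Upward, Space-Time Wiener–Hopf Factor," *Journal of Theoretical Probability*, 33.

Forneron, J.-J. (2023): "A Sieve-SMM Estimator for Dynamic Models," *Econometrica*, 91.

Gertler, M. and J. Leahy (2008): "A Phillips Curve with an Ss Foundation," *Journal of Political Economy*, 116.

Golosov, M. and R. E. Lucas (2007): "Menu Costs and Phillips Curves," *Journal of Political Economy*, 115.

Ibragimov, R. and U. K. Müller (2010): "t-Statistic Based Correlation and Heterogeneity Robust Inference," *Journal of Business & Economic Statistics*, 28.

Ingham, A. E. (1934): "A Note on Fourier Transforms," *Journal of the London Mathematical Society*, 9.

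Karadi, P. and A. Reiff (2019): "Menu Costs, Aggregate Fluctuations, and Large Shocks," *American Economic Journal: Macroeconomics*, 11.

Kwaśnicki, M. (2020): "Random Walks Are Determined by Their Trace on the Positive Half-Line," *Annales Henri Lebesgue*, 3.

Lukacs, E. (1970): *Characteristic Functions*, 2nd ed., Griffin.

Luo, S. and D. Villar (2020): "The Price Adjustment Hazard Function: Evidence from High Inflation Periods," working paper.

Midrigan, V. (2011): "Menu Costs, Multiproduct Firms, and Aggregate Fluctuations," *Econometrica*, 79.

Nakamura, E. and J. Steinsson (2010): "Monetary Non-Neutrality in a Multisector Menu Cost Model," *Quarterly Journal of Economics*, 125.

Newey, W. K. (1997): "Convergence Rates and Asymptotic Normality for Series Estimators," *Journal of Econometrics*, 79.

Schumaker, L. (2007): *Spline Functions: Basic Theory*, 3rd ed., Cambridge University Press.

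Vandermeulen, R. and C. Scott (2019): "An Operator Theoretic Approach to Nonparametric Mixture Models," *Annals of Statistics*, 47.

Wald, A. (1944): "On Cumulative Sums of Random Variables," *Annals of Mathematical Statistics*, 15.

## Appendix A: Preliminary Results

The first two lemmas are versions of classical facts: the uniqueness of analytic CFs (see Lukacs, 1970) and Ehrling's inequality.

**Lemma A1 (Continuation).** *Let $s,\tilde s$ be finite non-negative measures on $\mathbb R^d$ whose Fourier transforms agree near zero. If $\int e^{\xi\cdot x}s(dx)<\infty$ for all $\xi$ in a non-empty open set, then $s=\tilde s$.*

**Lemma A2 (Compact Terms).** *Let $\mathcal C$ be a compact operator and $\mathcal F$ a bounded injective operator, both defined on the same Hilbert space. For every $\kappa>0$ there is $C_\kappa$ such that $\|\mathcal Cv\|\le\kappa\|v\|+C_\kappa\|\mathcal Fv\|$ for all $v$.*

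The operator $F$ is injective, because the Fourier transform of a compactly supported function is entire.

**Lemma A3 (The Wald Step).** *Under Assumption 2, there is a function $W(u;\tau,X)$ with $\mathbb E\sup_U|W|^2<\infty$ such that $\hat w-w=(\mathbb P_n-\mathbb P)W+o_p(n^{-1/2})$ in $L^2(U)$. In particular, $\|\hat w-w\|_2=O_p(n^{-1/2})$.*

Let $\rho_n=m^{3/2}n^{-1/2}+m^{1-r}+n^{-1/3}$, $\omega=q_1+q_2$ and $Z=1_{\tau\le2,\,X\in J}$.

**Lemma A4 (Short Spells).** *Suppose that Assumption 2 holds, $m\to\infty$ and $m^3/n\to0$. For the statements about $\hat\theta$, suppose also Assumption 3.*

*a) The errors of $\hat\theta$ and $\hat b$ are $O_p(\sqrt{m/n}+m^{-r})$ in $L^2$ and $O_p(\rho_n)$ in $H^1$.*

*b) $\|\hat c-c\|_p=O_p(n^{-1/3})$ and $\|(\hat c-c)*f\|_{L^2(J)}=O_p(n^{-1/2})$.*

*c) Let $g_\theta\in L^2(J)$, $g_b\in L^2(I)$, and let $g_c$ be Lipschitz on $J$. If $m^{2r}/n\to\infty$, then, up to $o_p(n^{-1/2})$,*
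$$\int g_\theta(\hat\theta-\theta)=\mathbb P_n\big[Z\,(g_\theta/\omega)(X)\,(1_{\tau=1}-\theta(X))\big],$$
$$\int g_b(\hat b-b)+\int g_c(\hat c-c)=(\mathbb P_n-\mathbb P)\big[(g_b(1-\chi)+g_c\chi)(X)\,1_{\tau=1}\big].$$

**Lemma A5 (Impulse Responses).** *Under Assumption 2, the formulas (6) hold. Near the true operators, $Y_t(\delta)$ and $M(\delta)$ are smooth functions of $(K_0,K_\delta)$, and $M'(0)$ is a smooth function of $(K_0,\dot K)$, in the operator norm on $C(J)$. The first two are regular functionals. The third is regular if $\Lambda$ is Lipschitz.*

**Lemma A6 (Linearization).** *Suppose that Assumptions 2 and 3 hold, $\varpi=1$, $m\to\infty$ and $m^3/n\to0$. Then $\|\hat v-v_0\|_{H^1}=O_p(\rho_n)$. For each $\gamma\in L^2(J)$ there are non-random $\zeta_1\in L^2(J)$ and $\zeta_2\in L^2(U)$, with norms at most $C\|\gamma\|_2$, such that, uniformly over $\|\gamma\|_2\le1$,*
$$\int\gamma(\hat v-v_0)=\int\zeta_1\dot T_n+\langle\zeta_2,\hat w-w\rangle+O_p(\rho_n^2)+o_p(n^{-1/2}),$$
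*where*
$$\dot T_n=\chi\Big[\frac{s*f}{(1-\theta)^2}(\hat\theta-\theta)+\beta\,\big(s*(\hat b-b)\big)-\beta\,\big((\hat c-c)*f\big)\Big].$$

## Appendix B: Proofs of the Main Results

### B.1 Identification

**Proof of Theorem 1.** *Step 1: the CF near zero.* For small $u$, write $\mathbb Ee^{iu\cdot S_t}=e^{-ty(u)}$ with $y$ continuous and $y(0)=0$. The process $\exp(iu\cdot S_t+ty(u))$ is a martingale. Stopped at $\tau$, it is bounded by $\exp(|y(u)|\tau)$, which is integrable for small $u$. Optional stopping and dominated convergence give
$$\Phi(y(u),u)=1,\qquad\text{where }\ \Phi(y,u)=\mathbb E\exp(y\tau+iu\cdot X).$$
The function $\Phi$ depends only on the law of $(\tau,X)$. The competing model has the same law of $\tau$, so the same argument gives $\Phi(\tilde y(u),u)=1$.

Near $(0,0)$, the function $\Phi$ is analytic in $y$ and $\partial_y\Phi$ is jointly continuous. Also $\partial_y\Phi(0,0)=\mathbb E\tau>0$. Hence $\mathrm{Re}\,\partial_y\Phi>0$ for $y$ in a small disc and $u$ small. For small $u$,
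$$0=(y(u)-\tilde y(u))\int_0^1\partial_y\Phi\big(ty(u)+(1-t)\tilde y(u),u\big)\,dt,$$
and the integral is not zero. So the CFs of $\mu$ and $\tilde\mu$ agree near zero.

*Step 2: continuation.* In discrete time, $X=e_1$ on $\{\tau=1\}$. Thus $s=\mu-q_1$ is the law of $e_1$ restricted to $\{\tau>1\}$, and $\tilde s=\tilde\mu-q_1$ is likewise non-negative. Their transforms agree near zero. Assumption 1 ii) and Lemma A1 give $s=\tilde s$, so $\mu=\tilde\mu$. In continuous time, apply Lemma A1 directly to $\mu$ and $\tilde\mu$. ∎

**Proof of Corollary 1.** Theorem 1 gives $\mu=\tilde\mu$, so $\Lambda\mu=q_1=\tilde\Lambda\mu$. The hazards agree $\mu$-almost everywhere, hence on a dense set. By one-sided continuity they agree at every $x\ne0$. The value $\Lambda(0)$ does not affect (2), since resetting a zero gap leaves it at zero. The two models therefore have the same transition probabilities for every $\delta$. They also have the same steady state $\sum_{k\ge0}\mathbb P(\tau>k,S_k\in\cdot)/\mathbb E\tau$. ∎

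**Proof of Proposition 1.** Fix $\gamma'\in(\gamma,1)$. Let $a_j=c_0j^{-1/\gamma'}$, with $c_0>0$ chosen so that $\sum_ja_j<\pi/8$. Following Ingham (1934), set $g(x)=\prod_j\sin(a_jx)/(a_jx)$. Each factor with $a_j|x|\ge3$ has modulus at most $1/3$, so $|g(x)|\le C\exp(-|x|^{\gamma'}/C)$. The Fourier transform of $g^2$ is supported in $(-\pi/4,\pi/4)$.

Let $\nu$ be the distribution on $\mathbb Z$ proportional to $g^2$. By Poisson summation, its CF $\phi$ vanishes outside $(-\pi/4,\pi/4)+2\pi\mathbb Z$. Define $\nu_1=2\nu1_{2\mathbb Z+1}$, $\nu_2=2\nu1_{2\mathbb Z}$ and $\nu_4=4\nu1_{4\mathbb Z}$. Their transforms are
$$\phi(u)-\phi(u+\pi),\qquad\phi(u)+\phi(u+\pi),\qquad\sum_{j=0}^3\phi(u+j\pi/2).$$
All three equal one at $u=0$, so the measures are probabilities. The last two transforms differ at $u=\pi/2$. They agree on $(-\pi/4,\pi/4)+\pi\mathbb Z$, and the first vanishes outside that set.

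Take $\mu=(\nu_1+\nu_2)/2$, $\tilde\mu=(\nu_1+\nu_4)/2$ and $\Lambda(x)=\sin^2(\pi x/2)$. A spell ends at the first odd shock, so for every $k\ge1$,
$$q_k=2^{-k}\nu_1*\nu_2^{*(k-1)}=2^{-k}\nu_1*\nu_4^{*(k-1)}=\tilde q_k.\qquad∎$$

### B.2 Consistency

**Proof of Theorem 2.** Since $v_0\in\mathcal V$, Lemma A3 gives $\|F(\hat v-v_0)\|_2\le2\|\hat w-w\|_2+o_p(1)=o_p(1)$. Apply Lemma A2 to the compact embedding of $H^1_0(J)$ in $C(J)$. For every $\kappa>0$, it gives $\|\hat v-v_0\|_\infty\le2\kappa R+o_p(1)$.

With Lemma A4, $\hat f\to f$ uniformly on $I$ in probability. Since $f$ is bounded away from zero on $J$, also $\hat a\to a$ in $L^1(J)$. The operator $K_\delta$ is bilinear in $(f,a)$ with norm at most $\sup_I|f|\,\|a\|_1$. Lemma A5 completes the proof. ∎

### B.3 Rate of Convergence

**Proof of Lemma 1.** Let $\Delta=v-v_0$. Since $v_0=T(v_0,\eta)$,
$$\Psi(v,\eta)=\big(\Delta-\chi\beta\,[\Delta*(f+s+\Delta)],\ F\Delta\big).$$
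The function $\chi\beta$ is $C^1$, because $s*f$ is positive and $C^r$. The function $s=af$ has compact support and bounded variation, so its derivative is a finite measure. Placing the derivative on the second factor of each convolution gives
$$\|\chi\beta\,[\Delta*(f+s)]\|_{H^1}\le C\|\Delta\|_2,\qquad\|\chi\beta\,[\Delta*\Delta]\|_{H^1}\le CR\|\Delta\|_2.\tag{B.1}$$
Therefore $\|\Delta\|_{H^1}\le\|\Psi(v,\eta)\|+C\|\Delta\|_2$. By Lemma A2, the last term is at most $\frac12\|\Delta\|_{H^1}+C\|F\Delta\|_2$. Rearranging proves the claim. ∎

**Proof of Theorem 3.** Lemma A4 gives $\|\dot T_n\|_2=O_p(n^{-r/(2r+1)})$. Since $r\ge2$, also
$$\rho_n^2=O\big(n^{-2(r-1)/(2r+1)}+n^{-2/3}\big)=O\big(n^{-r/(2r+1)}\big).$$
Taking the supremum over $\|\gamma\|_2\le1$ in Lemma A6 yields $\|\hat v-v_0\|_2=O_p(n^{-r/(2r+1)})$. Adding the error of $\hat b$ gives the first claim. Lemmas A4 and A6 also show that $\hat f$ is uniformly consistent. So, with probability tending to one,
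$$\|\hat a-a\|_1\le C\big(\|\hat v-v_0\|_2+\|\hat b-b\|_2+\|\hat c-c\|_1\big)=O_p(n^{-1/3}).\qquad∎$$

**Proof of Theorem 4.** *Step 1: inputs.* No $X_i$ lies in $B$, and $q_1=f$ is bounded away from zero just outside $B$. Hence $\hat B\supset B$, and $\hat B\setminus B$ has length $O_p(1/n)$.

Outside $B$, $q_1=f$ is $C^r$. Also $q_2=s*f$ is $C^{r+1}$ there, because $s'$ is a finite measure. The kernel at a point $x$ uses only observations farther from zero than $x$. Taylor's formula bounds the biases of $\hat q_1$, $\hat q_2$ and $\hat q_2'$ on $J\setminus B$ by $Ch^r$, and their variances are at most $C/(nh^3)$. With Lemma A4,
$$\|\hat q_1-f\|_{L^2(J\setminus B)}+\|\hat q_2-s*f\|_{H^1(J\setminus B)}+\|\hat b-b\|_2=O_p(\epsilon_n).$$

*Step 2: the objective.* For $\Delta=v-v_0$, define
$$\Gamma=(1_Bv)*(v+b)-s*f=(1_B\Delta)*(f+\Delta)+s*\Delta,$$
$$N(v)=\|F\Delta\|_2+\|\Delta\|_{L^2(J\setminus B)}+\|\Gamma\|_{H^1(J\setminus B)}.$$
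Three bounds hold uniformly on $\mathcal V_2$.

- The function $1_{\hat B}v$ has bounded total variation, so $\|(1_{\hat B}v)*(\hat b-b)\|_{H^1(J)}\le C\|\hat b-b\|_2$.
- We have $\|(1_{\hat B\setminus B}v)*(v+b)\|_{H^1(J)}=O_p(1/n)$.
- The functions $\Delta,\Gamma,\Gamma'$ are bounded, so removing $\hat B\setminus B$ from the domain changes the norms by $O_p(n^{-1/2})$.

With Step 1 and Lemma A3, $\sup_{\mathcal V_2}|N_n-N|=O_p(\epsilon_n)$. Since $N(v_0)=0$, it follows that $N(\hat v)=O_p(\epsilon_n)$. From now on let $\Delta=\hat v-v_0$. Lemma A2, applied to the compact embedding of $H^2$ in $H^1$, gives $\|\Delta\|_{H^1}=o_p(1)$.

*Step 3: inside the band.* Differentiating $\Gamma$ and using $s=1_Bf$,
$$\Gamma'=f(x_-)\Delta(\cdot-x_-)-f(x_+)\Delta(\cdot-x_+)+\mathcal C\Delta+(1_B\Delta)*\Delta',\tag{B.2}$$
where $\mathcal C\Delta=(1_B\Delta)*f'+(1_Bf')*\Delta$. The operator $\mathcal C$ has a bounded kernel, so it is compact on $L^2(J)$. The last term of (B.2) has $L^2$ norm at most $\|\Delta\|_2\|\Delta'\|_1=o_p(1)\|\Delta\|_2$.

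As $x$ ranges over $(x_+,2x_+)$, the point $x-x_+$ covers $(0,x_+)$ while $x-x_-$ stays outside $B$. As $x$ ranges over $(2x_-,x_-)$, the point $x-x_-$ covers $(x_-,0)$ while $x-x_+$ stays outside $B$. Both ranges lie in $J\setminus B$, and $f(x_\pm)>0$. So (B.2) bounds $\Delta$ on all of $B$, and
$$\|\Delta\|_2\le CN(\hat v)+C\|\mathcal C\Delta\|_2+o_p(1)\|\Delta\|_2.$$
By Lemma A2, the middle term is at most $\frac12\|\Delta\|_2+CN(\hat v)$. Hence $\|\Delta\|_2=O_p(\epsilon_n)$, and the same rate holds for $\hat f$.

*Step 4: impulse responses.* In operator norm,
$$\|\hat K_\delta-K_\delta\|\le\|\hat f-f\|_{L^1(I)}+C\|\hat a-a\|_1=O_p(\epsilon_n).$$
By interpolation, $\|\Delta\|_{H^1}\le C\|\Delta\|_2^{1/2}\|\Delta\|_{H^2}^{1/2}=O_p(\epsilon_n^{1/2})$. Also $\|\hat b-b\|_{H^1}=O_p(\rho_n)=O_p(\epsilon_n^{1/2})$, because $r\ge2$. So the error in $\dot K$ is $O_p(\epsilon_n^{1/2})$. Lemma A5 gives the stated rates. ∎

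### B.4 Asymptotic Normality

**Proof of Theorem 5.** The conditions on $m$ imply $\rho_n=o(n^{-1/4})$. By Lemmas A4 and A6 and Taylor's formula, the estimation error equals
$$\int\gamma_v(\hat v-v_0)+\int\gamma_b(\hat b-b)+\int\gamma_c(\hat c-c)+o_p(n^{-1/2}).$$
Apply Lemma A6 with $\gamma=\gamma_v$, and then Fubini's theorem. The error becomes
$$\int g_\theta(\hat\theta-\theta)+\int g_b(\hat b-b)+\int g_c(\hat c-c)+\langle\zeta_2,\hat w-w\rangle+o_p(n^{-1/2}),$$
where $g_\theta=\zeta_1\chi\,(s*f)/(1-\theta)^2$ and
$$g_b(y)=\gamma_b(y)+\int_J(\zeta_1\chi\beta)(x)\,s(x-y)\,dx,\qquad g_c(y)=\gamma_c(y)-\int_J(\zeta_1\chi\beta)(x)\,f(x-y)\,dx.$$
The functions $g_\theta$ and $g_b$ are in $L^2$, and $g_c$ is Lipschitz. By Lemmas A3 and A4 c), the error is, up to $o_p(n^{-1/2})$, the centered sample average of
$$Z\,\frac{g_\theta(X)}{\omega(X)}\big(1_{\tau=1}-\theta(X)\big)+\big(g_b(1-\chi)+g_c\chi\big)(X)\,1_{\tau=1}+\langle\zeta_2,W(\cdot\,;\tau,X)\rangle.\tag{B.3}$$
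This variable has finite variance, because $\omega$ is bounded above and away from zero on $J$ and $q_1$ is bounded on $I$. The central limit theorem gives the result. Lemma A5 covers the impulse responses. ∎

### B.5 Sufficient Statistics

**Proof of Proposition 2.** Let $T_1$ be the date of the first non-zero shock. From that date on, the gap is almost surely non-zero. Let $T_2$ be the number of periods until adjustment, counting date $T_1$. These variables are independent and geometric on $\{1,2,\dots\}$, with parameters $\alpha$ and $\lambda$, and $\tau=T_1+T_2-1$. Hence $\mathbb E\tau=D$, and the law of $\tau$ is symmetric in $(\alpha,\lambda)$.

The variable $X$ is a Laplace draw plus $T_2-1$ further shocks. With $\phi(u)=1/(1+\sigma^2u^2)$, its CF is
$$\frac{\lambda\phi(u)}{1-(1-\lambda)(1-\alpha+\alpha\phi(u))}=\frac1{1+(\alpha+\lambda-\alpha\lambda)\sigma^2u^2/\lambda}=\frac1{1+u^2}.$$

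Resetting a zero gap has no effect, so $x_t$ evolves as if every gap were reset with probability $\lambda$. The steady-state mean is zero, and therefore $Y_t(\delta)=(1-\lambda)^{t+1}\delta$. Summing gives $\mathcal M=1/\lambda-1$. Exchanging $\alpha$ and $\lambda$ turns this into $1/\alpha-1=D-1-\mathcal M$.

Finally, $T_1$ is independent of $(T_2,X)$, and $\mathbb E(X^2\mid T_2)=2\sigma^2(1+\alpha(T_2-1))$. Thus $\mathrm{Cov}(\tau,X^2)=2\sigma^2\alpha(1-\lambda)/\lambda^2$. The last claim follows from $\sigma^2\alpha=1/D$, $\mathbb EX^2=2$ and $(1-\lambda)/\lambda^2=\mathcal M(1+\mathcal M)$. ∎

## Appendix C: Proofs of the Preliminary Results

**Proof of Lemma A1.** Fix $\xi$ in the open set. Let $\nu,\tilde\nu$ be the images of $s,\tilde s$ under $x\mapsto\xi\cdot x$. Their Fourier transforms agree on some interval $[-2\kappa,2\kappa]$. The function
$$g(y)=\frac{\sin^2y}{y}=\frac12\int_0^2\sin(yv)\,dv$$
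satisfies $|g|\le1$, $g(y)\le\max(y,0)$ and $g'(0)=1$. For $0<\alpha\le\min(\kappa,1)$, put
$$k_j(t)=\big[1+(\alpha/\kappa)\,g(\kappa t/j)\big]^j.$$
Each $k_j$ is the Fourier transform of a finite complex measure on $[-2\kappa,2\kappa]$. By Fubini's theorem, $\int k_j\,d\nu=\int k_j\,d\tilde\nu$.

Moreover, $0\le k_j(t)\le1+e^{\alpha t}$ and $k_j(t)\to e^{\alpha t}$. Fatou's lemma shows that $\int e^{\alpha t}d\tilde\nu<\infty$. Dominated convergence then gives $\int e^{\alpha t}d\nu=\int e^{\alpha t}d\tilde\nu$. A measure is determined by its Laplace transform on an open set where the transform is finite, so $\nu=\tilde\nu$. In particular $\int e^{\xi\cdot x}ds=\int e^{\xi\cdot x}d\tilde s$. This holds on an open set of $\xi$, so $s=\tilde s$. ∎

**Proof of Lemma A2.** Otherwise there are unit vectors $v_j$ with $\|\mathcal Cv_j\|>\kappa+j\|\mathcal Fv_j\|$. Then $\mathcal Fv_j\to0$. A subsequence converges weakly, and its limit is zero by injectivity. Compactness gives $\mathcal Cv_j\to0$ along this subsequence, a contradiction. ∎

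**Proof of Lemma A3.** Let $d_*=\lambda_*^2/3$ and $\mathcal D=\{z\in\mathbb C:|z-1|\le d_*\}$. We have $\mathbb P(\tau>k)\le(1-\lambda_*)^k$ and $(1+d_*)^2(1-\lambda_*)<1$. For $z\in\mathcal D$, define
$$H(z,u)=\mathbb E\big[z^\tau e^{iuX}\big],\qquad G(z,u)=\mathbb E\sum_{k=0}^{\tau-1}z^ke^{iuS_k}.$$
Write $z^\tau e^{iuX}-1$ as a telescoping sum. Since $e_{k+1}$ is independent of $(S_k,1_{\tau>k})$,
$$1-H(z,u)=(1-z\varphi(u))\,G(z,u).\tag{C.1}$$

For $k<\tau$ and $u\in U$, we have $|uS_k|\le\varepsilon A/2<\pi/2$. Hence $\mathrm{Re}\,G(1,u)\ge1$. Also
$$|G(z,u)-G(1,u)|\le\sum_k\big[(1+d_*)^k-1\big](1-\lambda_*)^k\le\frac1{\lambda_*-d_*}-\frac1{\lambda_*}\le\frac12.$$
So $|G|\ge1/2$ on $\mathcal D\times U$. At $z=1$, equation (C.1) and Assumption 2 iv) give $|1-\varphi(u)|\le d_*/3\le1/9$. Thus $z_0=1/\varphi(u)$ satisfies $|z_0-1|\le d_*/2$, and
$$|1-H(z,u)|\ge\tfrac49|z-z_0|\quad\text{on }\mathcal D.\tag{C.2}$$

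Let $H_n$ be the sample version of $H$, and let $E_n(u)=\sup_{z\in\mathcal D}|H_n-H|(z,u)$. The summands are continuous on the compact set $\mathcal D\times U$ and have the integrable envelope $(1+d_*)^\tau$. The uniform law of large numbers gives $\sup_UE_n=o_p(1)$. Splitting $H_n-H$ according to the value of $\tau$ and using Minkowski's inequality,
$$\big(\mathbb EE_n(u)^2\big)^{1/2}\le n^{-1/2}\sum_k(1+d_*)^k\,\mathbb P(\tau=k)^{1/2}\le Cn^{-1/2}.$$

By Rouché's theorem, with probability tending to one, $H_n(\cdot,u)=1$ has exactly one solution in $\mathcal D$ for every $u\in U$. This solution is $\hat z(u)$, and (C.2) gives $|\hat z-z_0|\le\frac94E_n$. By (C.1), $\partial_zH(z_0,u)=\varphi(u)G(z_0,u)$. A Taylor expansion, with Cauchy's estimates for the derivatives, yields
$$0=(H_n-H)(z_0,u)+\varphi(u)G(z_0,u)(\hat z-z_0)+O(E_n^2).$$
Therefore $1/\hat z-\varphi=\varphi\,(H_n-H)(z_0,u)/G(z_0,u)+O(E_n^2)$, uniformly in $u$. The remainder has $L^2(U)$ norm at most $C\|E_n\|_\infty\|E_n\|_2=o_p(n^{-1/2})$. The lemma follows with
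$$W(u;\tau,X)=\frac{\varphi(u)^{1-\tau}e^{iuX}}{G(1/\varphi(u),u)}-(1-\chi(X))e^{iuX}1_{\tau=1},$$
which is bounded by the square integrable variable $2(1+d_*)^\tau+1$. ∎

**Proof of Lemma A4.** The following properties of splines are standard (Schumaker, 2007).

- Every spline $g$ satisfies $\|g'\|_2\le Cm\|g\|_2$ and $\|g\|_\infty\le C\sqrt m\|g\|_2$.
- Every $C^r$ function has a spline approximation with uniform error $O(m^{-r})$, whose derivative has uniform error $O(m^{1-r})$.
- Spline projections of any $L^2$ function converge to it in $L^2$.

Consider the projection of a $C^r$ function under a weight bounded above and away from zero. By the first two properties, its error is $O(m^{-r})$ in $L^2$ and $O(m^{1-r})$ in $H^1$.

*The estimator $\hat b$.* Let $\Pi$ be the spline projection in $L^2(I)$. The function $b=(1-\chi)f$ is $C^r$. Also $\mathbb E\hat b=\Pi b$ and $\mathbb E\|\hat b-\Pi b\|_2^2\le Cm/n$. This gives a). Next,
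$$\int g_b(\hat b-b)=(\mathbb P_n-\mathbb P)\big[(\Pi g_b)(X)(1-\chi(X))1_{\tau=1}\big]+O(m^{-r}).$$
Since $\Pi g_b\to g_b$ in $L^2$ and $q_1$ is bounded on $I$, replacing $\Pi g_b$ by $g_b$ changes this by $o_p(n^{-1/2})$.

*The estimator $\hat\theta$.* On $J$, the function $\theta=f/(f+s*f)$ is $C^r$, and $\omega=\Lambda\cdot(f+s*f)$ is bounded above and away from zero. Let $\mathbf B$ be a spline basis orthonormal in $L^2(\omega)$, so that $|\mathbf B|^2\le Cm$. Let $\theta_m$ be the $L^2(\omega)$ projection of $\theta$. Then $\hat\theta-\theta_m=\mathbf B^\top\Sigma_n^{-1}\xi_n$, where
$$\Sigma_n=\mathbb P_n[Z\mathbf B\mathbf B^\top],\qquad\xi_n=\mathbb P_n\big[Z\mathbf B\,(1_{\tau=1}-\theta_m(X))\big].$$
Here $\mathbb E\Sigma_n=\mathrm{Id}$ and $\mathbb E\xi_n=0$. Second moments give $\|\Sigma_n-\mathrm{Id}\|=O_p(m/\sqrt n)$ and $|\xi_n|=O_p(\sqrt{m/n})$. This proves a).

Let $g_m=\mathbf B^\top\alpha_m$ be the $L^2(\omega)$ projection of $g_\theta/\omega$, so that $|\alpha_m|\le C$. Then
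$$\int g_\theta(\hat\theta-\theta)=\alpha_m^\top\Sigma_n^{-1}\xi_n+O(m^{-r})=\alpha_m^\top\xi_n+O_p(m^{3/2}/n)+O(m^{-r}).$$
Both remainders are $o_p(n^{-1/2})$. The term $\alpha_m^\top\xi_n$ averages the mean zero variables $Zg_m(X)(1_{\tau=1}-\theta_m(X))$. These converge in mean square to the variable in c), because $g_m\to g_\theta/\omega$ in $L^2$ and $\theta_m\to\theta$ uniformly.

*The estimator $\hat c$.* Let $\Pi_0$ average over bins. Then $\mathbb E\hat c=\Pi_0c$ and $\mathbb E\|\hat c-\Pi_0c\|_2^2\le Cn^{-2/3}$. Since $c=\chi\Lambda f$ has bounded variation, $\|\Pi_0c-c\|_1\le Cn^{-1/3}$. The same bound holds in $L^2$ if $\Lambda$ is Lipschitz. For Lipschitz $g$,
$$\int g(\hat c-c)=(\mathbb P_n-\mathbb P)\big[(\Pi_0g)(X)\chi(X)1_{\tau=1}\big]+\int(g-\Pi_0g)(\Pi_0c-c).$$
We have $\|g-\Pi_0g\|_\infty=O(n^{-1/3})$, so the last term is $O(n^{-2/3})$. This completes c). The display also has second moment $O(1/n)$, uniformly over bounded sets of Lipschitz functions. Taking $g=f(x-\cdot)$ and integrating over $x\in J$ completes b). ∎

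**Proof of Lemma A5.** On $C(J)$, $\|K_0\|\le1-\lambda_*$, and $[(\mathrm{Id}-K_0)^{-1}g](0)=\mathbb E\sum_{k<\tau}g(S_k)$. Hence $\pi$ is the stationary distribution. After the shock, $\mathbb Ex_t=\pi(P_\delta P_0^t\iota)$, which gives the formula for $Y_t$.

By the definition of $\pi$, $V(0)=0$. Thus $P_\delta V=K_\delta V$ and $V-P_0V=\iota-\pi(\iota)$. Since $P_0-P_\delta$ annihilates constants,
$$\sum_{t<N}Y_t(\delta)=\pi\big((P_0-P_\delta)(V-P_0^NV)\big).$$
From every state the chain moves to zero with probability at least $\lambda_*$, so $P_0^NV$ converges uniformly to a constant. This gives the formula for $M(\delta)$. Differentiating in $\delta$ gives $M'(0)$.

The expressions in (6) are built from the operators by sums, products, inversion of $\mathrm{Id}-K_0$, evaluation at zero, and division by a quantity whose true value is $\mathbb E\tau\ge1$. They are therefore smooth in the operators.

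The operator $K_\delta$ is a bounded bilinear function of $(f,a)\in H^1(I)\times L^1(J)$. The same holds for $\dot K$ on $H^1(I)\times L^2(J)$. The map $(v,b,c)\mapsto(f,a)$ is smooth near the truth, because $f>0$ and $H^1$ embeds in the continuous functions. Its derivative is
$$\dot f=\dot v+\dot b,\qquad\dot a=(\dot v-\dot c-a\dot f)/f.$$

It remains to check the form of the derivative. The true operators $K_\delta$ and $\dot K$ map $C(J)$ into $C^1(J)$. Hence $P_\delta$ and $(\mathrm{Id}-K_0)^{-1}$ preserve $C^1(J)$. By the product rule, the derivative of $Y_t(\delta)$ or $M(\delta)$ is a finite sum of terms
$$\iint\big[\dot f(y-x+\delta')a(y)+f(y-x+\delta')\dot a(y)\big]g(y)\,dy\,\nu(dx),$$
with $\delta'\in\{0,\delta\}$, $g\in C^1(J)$ and $\nu$ a finite signed measure on $J$. The coefficients of $\dot v$ and $\dot b$ are bounded, and the coefficient of $\dot c$ is $C^1$, as required.

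For $M'(0)$ there is one further term of this form, with $(\dot f',f')$ in place of $(\dot f,f)$. If $\Lambda$ is Lipschitz, then $ag$ is Lipschitz and vanishes at $\pm A$. Integration by parts in $y$ moves the derivative from $\dot f$ to $ag$, with no boundary term. The coefficient of $\dot c$ is still $C^1$, because $f$ is $C^2$. ∎

**Proof of Lemma A6.** Measure $\eta$ in $H^1(J)\times H^1(I)\times L^1(J)\times L^2(U)$. Lemmas A3 and A4 give $\|\hat\eta-\eta\|=O_p(\rho_n)$. The space $H^1(J)$ is an algebra, $\sup_J\theta<1$, and convolution is bounded from $L^1(J)\times H^1(I)$ to $H^1(J)$. So $\Psi$ has bounded derivatives up to order three on the product of $\mathcal V$ and a small ball around $\eta$.

*Step 1: a first rate.* We have $\sup_{\mathcal V}\|\Psi(v,\hat\eta)-\Psi(v,\eta)\|=O_p(\rho_n)$ and $\Psi(v_0,\eta)=0$. By Lemma 1, any $v\in\mathcal V$ with $Q_n(v)\le Q_n(v_0)+o_p(1/n)$ satisfies $\|v-v_0\|_{H^1}=O_p(\rho_n)$. This applies to $\hat v$.

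*Step 2: expansion.* The derivative of $\Psi$ in $v$ at $(v_0,\eta)$ is $Lg=(g-\mathcal Ag,\,Fg)$, where $\mathcal Ag=\chi\beta\,[g*(f+s)]$. Letting $v\to v_0$ in Lemma 1 gives $\|g\|_{H^1}\le C\|Lg\|$. So $L^*L$ has a bounded inverse.

The Hessian of $v\mapsto\|\Psi(v,\eta)\|^2$ at $v_0$ is $2L^*L$. By continuity, there is a fixed closed ball around $v_0$, inside $\mathcal V$, on which $Q_n$ is uniformly strongly convex with probability tending to one. Let $v_n$ minimize $Q_n$ on this ball. By Step 1, both $v_n$ and $\hat v$ lie in its interior with probability tending to one. Strong convexity gives $\|\hat v-v_n\|_{H^1}=o_p(n^{-1/2})$.

The function $\dot T_n$ is the derivative of $T(v_0,\cdot)$ at $\eta$ in the direction $\hat\eta-\eta$. Hence
$$\Psi(v_n,\hat\eta)=L(v_n-v_0)-(\dot T_n,\hat w-w)+O_p(\rho_n^2).$$
The first order condition at $v_n$ is $(L+O_p(\rho_n))^*\,\Psi(v_n,\hat\eta)=0$. It follows that, in $H^1$,
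$$\hat v-v_0=(L^*L)^{-1}L^*(\dot T_n,\hat w-w)+O_p(\rho_n^2)+o_p(n^{-1/2}).\tag{C.3}$$

*Step 3: an $L^2$ representation.* Let $\gamma^\sharp\in H^1_0(J)$ represent the functional $g\mapsto\int\gamma g$, and put $(y,\zeta_2)=L(L^*L)^{-1}\gamma^\sharp$. This pair has norm at most $C\|\gamma\|_2$. The leading term of (C.3), integrated against $\gamma$, equals
$$\langle y,\dot T_n\rangle_{H^1}+\langle\zeta_2,\hat w-w\rangle.$$
Since $L^*(y,\zeta_2)=\gamma^\sharp$, every $g\in H^1_0(J)$ satisfies
$$\langle y,g\rangle_{H^1}=\langle y,\mathcal Ag\rangle_{H^1}-\langle\zeta_2,Fg\rangle+\int\gamma g.$$
By (B.1), the right side is at most $C\|\gamma\|_2\|g\|_2$ in absolute value. The Riesz representation theorem therefore gives $\zeta_1\in L^2(J)$ with $\|\zeta_1\|_2\le C\|\gamma\|_2$ and $\langle y,g\rangle_{H^1}=\int\zeta_1g$ for all $g\in H^1_0(J)$. Taking $g=\dot T_n$ completes the proof. ∎
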